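\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}

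\title{Entire constant mean curvature $1/2$ graphs in $\H^2\times\R$ with prescribed value at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent\itshape We solve the Dirichlet problem at infinity for entire graphs of constant mean curvature $1/2$ in $\H^2\times\R$. Cartier and Hauswirth obtained such graphs at asymptotic horizontal distance $2\gamma$ from the rotational one, when $\gamma$ is small in $\Cc^{2,\alpha}$ and $e^{-\gamma}$ has unit $L^2$-norm. We remove both the smallness and the regularity assumption. Every entire graph has a value at infinity $\gamma$ almost everywhere. A measurable function arises in this way if and only if the norm of $e^{-\gamma}$ is at most $1$, and it determines the graph up to vertical translation if and only if the norm is $1$. In that case continuous data are attained uniformly, and $\Cc^{k,\alpha}$ data, $k\geq2$, with no loss of regularity. The proofs rest on a parametrization of all entire graphs by measures on the circle, which also tells which graphs have a proper height function.
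\end{abstract}

\noindent\textit{Mathematics Subject Classification:} \emph{53A10, 53C42, 53C50, 35J93}.

\section{Introduction}

Among constant mean curvature (CMC) surfaces in $\H^2\times\R$, those with $H=1/2$ sit at a threshold: entire vertical graphs exist for $H\leq1/2$, and compact surfaces for $H>1/2$. I.~Fern\'andez and P.~Mira \cite{FeMi} parametrized the CMC-$1/2$ entire graphs by holomorphic quadratic differentials. Their description does not say how a graph behaves at infinity. Here we determine which behaviors occur, and when the behavior determines the graph.

\medskip

The model is the \emph{hyperboloid} $S_0$, which in geodesic polar coordinates $(\rho,\theta)$ is the graph of $u_0=2\cosh(\rho/2)$. The graph of a function $u$ has \emph{value at infinity} $\gamma(\theta)\in[-\infty,+\infty]$ in the direction $\theta$ if:
\[
\lim_{\rho\to+\infty}\frac{u(\rho,\theta)}{u_0(\rho)}=e^{\gamma(\theta)}.
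\]
When $\gamma(\theta)$ is finite, the graph is at asymptotic horizontal signed distance $2\gamma(\theta)$ from $S_0$. Using the implicit function theorem, S.~Cartier and L.~Hauswirth \cite[Theorem~3.9]{CaHa} constructed a CMC-$1/2$ entire graph with value $\gamma$ for every $\gamma$ which is small in $\Cc^{2,\alpha}(\S^1)$ and satisfies $|e^{-\gamma}|_{L^2}=1$. This is a local analogue of a theorem of A.~E.~Treibergs \cite{Trg} in Minkowski space, and to our knowledge the smallness assumption has not been removed since. Related existence results concern exterior domains \cite{ElNeSE} and the range $H<1/2$ \cite{DP}. We prove the global statement:

\begin{theorem*}[Theorems~\ref{thm:continuous} and~\ref{thm:regular}]
A continuous function $\gamma:\S^1\to\R$ is the value at infinity, in every direction, of a CMC-$1/2$ entire graph if and only if $|e^{-\gamma}|_{L^2}=1$. The graph is unique up to vertical translation, and $u/u_0$ converges uniformly to $e^\gamma$. If $\gamma\in\Cc^{k,\alpha}(\S^1)$ with $k\geq2$, then $u/u_0$ is of class $\Cc^{k,\alpha}$ up to the boundary in the compactification of \cite{CaHa}.
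\end{theorem*}

The value at infinity turns out to exist for all entire graphs, with no assumption on their growth, and the Dirichlet problem can be settled for arbitrary data:

\begin{theorem*}[Theorem~\ref{thm:measurable}]
Every CMC-$1/2$ entire graph has a value at infinity in almost every direction. A measurable function $\gamma:\S^1\to[-\infty,+\infty]$ is almost everywhere the value at infinity of such a graph if and only if $|e^{-\gamma}|_{L^2}\leq1$. The graph is unique up to vertical translation if and only if $|e^{-\gamma}|_{L^2}=1$.
\end{theorem*}

The reason for these conditions is that $e^{-2\gamma}d\theta$ is the absolutely continuous part of a measure of mass $2\pi$. We call this measure the \emph{flux at infinity} of the graph. It is the weak limit, as $\rho\to+\infty$, of:
\begin{equation}\label{eq:murho}
\mu_\rho=\Big(\cosh\rho-\sinh\rho\,\frac{u_\rho}{\sqrt{1+|\nabla u|^2}}\Big)\,d\theta .
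\end{equation}

\begin{theorem*}[Theorems~\ref{thm:moduli} and~\ref{thm:proper}]
The flux at infinity is a homeomorphism from the space of CMC-$1/2$ entire graphs modulo vertical translations onto the space of positive measures of mass $2\pi$ on $\S^1$ that are not concentrated at one point. The height function of a graph is proper if and only if every atom of its flux has mass less than $\pi$.
\end{theorem*}

We use the duality of H.~Lee \cite{Le}, which turns CMC-$1/2$ graphs into maximal surfaces of anti-de Sitter space. H.~Lee and J.~M.~Manzano \cite[Remark~4.14]{LeMa} pointed out its connection with the work of F.~Bonsante and J.-M.~Schlenker \cite{BoSc}, and the role of the extra isometries of anti-de Sitter space is discussed in \cite{Man1}. Dualities of this kind have recently been applied to entire minimal graphs in $\mathrm{Nil}_3$ \cite{Man2} and $\mathrm{Sol}_3$ \cite{Sol}. The asymptotic Plateau problem for maximal surfaces is solved in \cite{BoSc, LaToWo, SeSmTo, Trb}. We identify the boundary of the dual surface with the flux at infinity, and the homeomorphism above is then a translation of those results.

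The main task is to recover the height $u$. Its gradient is an unbounded function of the gradient of the dual graph, so the convergence of the dual surface to its boundary does not control it. We prove a two-sided estimate of $|\nabla u|$ in terms of the flux (Theorem~\ref{thm:gradient}), and sharpen it into an asymptotic formula by a blow-up at the boundary. Two ideas come from F.~Labourie and J.~Toulisse \cite{LaTo}: their bound on horofunctions, and the fact that a $\Cc^1$ spacelike boundary makes a maximal surface asymptotically totally geodesic.

The half-space theorem of \cite{CaHa} has already been extended to all entire graphs by L.~Mazet \cite{Maz}, and we do not need it. We do not treat the annuli of \cite{CaHa}.

\subsection*{Notations}

The metric of $\H^2$ is $\sigma=d\rho^2+\sinh^2\!\rho\,d\theta^2$, the origin is $o$, and the Hodge operator satisfies $*d\rho=\sinh\rho\,d\theta$. The boundary at infinity is $\S^1=\R/2\pi\mathbb Z$. We identify $T_o\H^2$ with $\C$, so that $e^{i\theta}$ points towards $\theta$. The norm $|\cdot|_{L^2}$ refers to the measure $d\theta/2\pi$, and $0<\alpha<1$.

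We orient graphs upwards; the other orientation is obtained by reflection in a horizontal slice. A CMC-$1/2$ entire graph is then the graph of a \emph{solution}, by which we mean a smooth function $u:\H^2\to\R$ with:
\begin{equation}\label{eq:cmc}
\Div\frac{\nabla u}{W}=1,\qquad W=\sqrt{1+|\nabla u|^2}.
\end{equation}
If $\gamma(\theta)$ is finite, the graph reaches a large height $T$ in the direction $\theta$ at radius $2\log T-2\gamma(\theta)+o(1)$, and $S_0$ does so at radius $2\log T+o(1)$. This is the horizontal distance $2\gamma(\theta)$ mentioned above. The compactification of \cite{CaHa} identifies $\H^2$ with the unit disk $\D$ by $(\rho,\theta)\mapsto re^{i\theta}$, where $r=\tanh(\rho/4)$.

For $d\in\R$, let $M_d$ be the increasing diffeomorphism of $\R$ which fixes $0$, commutes with the translation by $2\pi$, and satisfies:
\[
\tan\frac{M_d(\theta)}2=e^d\tan\frac\theta2 .
\]
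It is $e^{|d|}$-Lipschitz. The maps $M_d$ and the translations generate the group $\Mm$ of lifts to $\R$ of the orientation preserving M\"obius transformations of $\S^1$. We use the same letter for an element of $\Mm$ and for the isometry of $\H^2$ that it defines. Thus $M_d$ sends the point $(\rho,0)$ to $(\rho-d,0)$ for $d\leq\rho$.

\section{The flux at infinity}

\subsection{Maximal surfaces in anti-de Sitter space}

Endow real $2\times2$ matrices with the quadratic form $\lan X,X\ran=-\det X$. Then $Q=\mathrm{SL}_2(\R)$ is a Lorentzian manifold of curvature $-1$. We view a matrix as a map $\zeta\mapsto a\zeta+b\bar\zeta$ of $\C$ and write $X=(a,b)$, so that $\lan X,X\ran=|b|^2-|a|^2$. Let $R_c$ be the rotation of angle $c$, let $J=R_{\pi/2}$, and let $\delta_d=\mathrm{diag}(e^{-d/2},e^{d/2})$.

The universal cover $\wt Q$ of $Q$ is $\H^2\times\R$, with covering map:
\[
X(\rho,\theta,\tau)=R_{(\theta+\tau)/2}\,\delta_{-\rho}\,R_{-\theta/2}
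=\Big(\cosh\frac\rho2\,e^{i\tau/2},\ \sinh\frac\rho2\,e^{i(\theta+\tau/2)}\Big).
\]
Set $s=\tau/2$, $\varphi=\theta+\tau/2$ and $\omega=(\cosh\rho-1)d\theta$. The metric has two useful expressions:
\begin{equation}\label{eq:metric}
\lan dX,dX\ran=\frac14\big(\sigma-(d\tau-\omega)^2\big)=\cosh^2\frac\rho2\,\big(g_+-ds^2\big).
\end{equation}
Here $g_+=d\rho^2/(4\cosh^2\frac\rho2)+\tanh^2\frac\rho2\,d\varphi^2$ is the round metric of an open hemisphere, with pole $\rho=0$ and equator $\rho=+\infty$.

The ideal boundary of $\wt Q$ is the cylinder $\{(\varphi,s)\in\S^1\times\R\}$. On it we use the null coordinates $\theta=\varphi-s$ and $f=\varphi+s$, defined up to adding multiples of $(2\pi,2\pi)$. The point $(\theta,f)$ represents the ray of the null matrix:
\[
Z(\theta,f)=(e^{is},e^{i\varphi})=2\begin{pmatrix}\cos\frac f2\\[2pt] \sin\frac f2\end{pmatrix}\begin{pmatrix}\cos\frac\theta2&\sin\frac\theta2\end{pmatrix}.
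\]
The isometries $X\mapsto AXB^T$ of $Q$ lift to a transitive action of $\Mm\times\Mm$ on $\wt Q$, in which $R_{c/2}$ corresponds to the translation by $c$ and $\delta_d$ to $M_d$. By the last formula, $(A,B)\in\Mm\times\Mm$ acts on the boundary by:
\[
(\theta,f)\mapsto\big(B(\theta),A(f)\big).
\]
If $A$ is the translation by $c$, then $(A,\id)$ is the map $\tau\mapsto\tau+c$. The isometry $(\id,B)$ commutes with these maps and induces the isometry $B$ of $\H^2$.

\medskip

An \emph{entire surface} in $\wt Q$ is the graph $\{s=h(\rho,\varphi)\}$ of a smooth function on the open hemisphere with $|\nabla h|_{g_+}<1$. These are the properly embedded achronal spacelike surfaces, so isometries preserve this class \cite[Section~4.1]{BoSe}. The function $h$ has a $1$-Lipschitz extension to the closed hemisphere, and its graph over the equator is the \emph{boundary} $\Lambda$ of the surface. Integrating along meridians gives:
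\begin{equation}\label{eq:osc}
|h(+\infty,\varphi)-h(\text{pole})|<\frac\pi2 .
\end{equation}
The surface is \emph{maximal} if its mean curvature vanishes. We use the following result.

\begin{theorem}\label{thm:plateau}
The graph of a $1$-Lipschitz function $\S^1\to\R$ of oscillation less than $\pi$ is the boundary of exactly one entire maximal surface. Every entire maximal surface is complete, and its principal curvatures lie in $[-1,1]$.
\end{theorem}

In this form, existence, uniqueness and completeness are Theorems~A and~B of E.~Trebeschi \cite{Trb}. Existence and uniqueness among complete surfaces are due to F.~Labourie, J.~Toulisse and M.~Wolf \cite{LaToWo}, after \cite{BoSc}. The curvature bound for complete surfaces is due to T.~Ishihara \cite{Is}.

In the coordinates $(\theta,f)$, the graphs of $1$-Lipschitz functions are the \emph{monotone curves}. These are the graphs of the nondecreasing functions with $f(\theta+2\pi)=f(\theta)+2\pi$, completed by vertical segments at the jumps. Such a curve defines a positive measure $df$ of mass $2\pi$ on $\S^1$. Every such measure arises in this way, from a curve which is unique up to translation in $f$. Hausdorff convergence of curves implies convergence of the functions at the continuity points of the limit, hence weak convergence of the measures.

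Between two ordered points in one period of the curve, the increments satisfy $2\Delta s=\Delta f-\Delta\theta\leq2\pi$, with equality only if $\Delta f=2\pi$ and $\Delta\theta=0$. So \emph{the oscillation is less than $\pi$ if and only if $df$ is not concentrated at one point}.

\subsection{The dual surface}

Equation~\eqref{eq:cmc} says that the form $\lambda=*du/W$ satisfies $d\lambda=d\omega$. So a solution $u$ defines a function $\tau$ on $\H^2$, up to a constant, by:
\begin{equation}\label{eq:dual}
d\tau=\omega-\frac{*du}W .
\end{equation}
The graph of $\tau$ in $\wt Q$ is the \emph{dual surface} of $u$. The next lemma is a case of the duality of \cite{Le}. We prove it to fix the conventions.

\begin{lemma}\label{lem:dual}
Duality is a bijection from solutions modulo constants onto entire maximal surfaces modulo translations in $\tau$. For $B\in\Mm$, the isometry $(\id,B)$ maps a dual surface of $u$ to a dual surface of $u\circ B^{-1}$.
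\end{lemma}

\begin{proof}
Let $\tau$ be any smooth function on $\H^2$ and set $\lambda=\omega-d\tau$. By~\eqref{eq:metric}, its graph is spacelike if and only if $|\lambda|<1$, and the area density is then $\frac14\sqrt{1-|\lambda|^2}$. The graph is therefore maximal if and only if $*\lambda/\sqrt{1-|\lambda|^2}$ is closed, that is, equal to $-du$ for some function $u$. This relation is equivalent to $\lambda=*du/W$, and then $d\lambda=d\omega$ is~\eqref{eq:cmc}.

Next, the spacelike graphs over $\H^2$ are exactly the entire surfaces. On a spacelike graph, the coordinate $b=\sinh(\rho/2)e^{i\varphi}$ is a proper map to $\C$. It is a local diffeomorphism because its fibers in $\wt Q$ are timelike, so it is a diffeomorphism. Conversely, let $\{s=h\}$ be an entire surface. Along a timelike line $\{x\}\times\R$, the function $s-h$ has positive derivative, and it is onto $\R$ since $h$ is bounded. So this line meets the surface exactly once, transversally.

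Finally, $(\id,B)$ preserves the metric and $\partial_\tau$, hence the form $d\tau-\omega$. The last assertion follows from~\eqref{eq:dual}.
\end{proof}

\begin{proposition}\label{prop:flux}
Let $u$ be a solution and $\Lambda$ the boundary of its dual surface. As $\rho\to+\infty$, the measures~\eqref{eq:murho} converge weakly to the measure $\mu=df$ defined by $\Lambda$. This measure has mass $2\pi$ and is not concentrated at one point. The measure associated with $u\circ B^{-1}$ is $B_*\mu$.
\end{proposition}

\begin{proof}
By~\eqref{eq:dual}, $\mu_\rho=d(\theta+\tau)$ along the circle of radius $\rho$. So $\mu_\rho$ is the measure defined by the monotone curve:
\[
\Lambda_\rho=\big\{(\theta,\theta+\tau(\rho,\theta))\ \big|\ \theta\in\R\big\}.
\]
In the coordinates $(\varphi,s)$, this curve is the graph of $h(\rho,\cdot)$. As $h$ is $1$-Lipschitz, $\Lambda_\rho$ converges to $\Lambda$ in the Hausdorff sense, at a rate independent of $u$. This gives the weak convergence. The other assertions follow from~\eqref{eq:osc} and Lemma~\ref{lem:dual}.
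\end{proof}

\begin{definition}
The measure $\mu$ is the \emph{flux at infinity} of $u$, or its \emph{flux} for short. By Proposition~\ref{prop:flux}, it does not depend on the origin $o$.
\end{definition}

\section{Classification of CMC-$1/2$ entire graphs}

\subsection{Gradient estimates}

Let $u$ be a solution, $\Sigma$ its dual surface and $\Lambda$ the boundary of $\Sigma$. We regard the position $X$ and the future unit normal $N$ of $\Sigma$ as matrices. Normalize $\Sigma$ by $\tau(o)=0$, so that $X=(1,0)$ at $o$, and write:
\[
U=\nabla u(o)=e^{i\beta}\sinh D,\qquad D\geq0 .
\]
By~\eqref{eq:dual}, $2\,dX(\xi)=\big({-i}\,\mathrm{Re}(\xi\,\ov{iU})/W,\ \xi\big)$ for $\xi\in T_o\H^2$. Hence:
\begin{equation}\label{eq:normal}
N=\big(i\cosh D,\ -ie^{i\beta}\sinh D\big)\quad\text{at }o .
\end{equation}
In particular $W=-\lan N,JX\ran$ at $o$. This identity holds at every point, by Lemma~\ref{lem:dual}.

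The first lemma is equivalent to the bound on the gradient of horofunctions in \cite{LaTo}. We include a short proof.

\begin{lemma}\label{lem:horo}
If $Z=Z(\theta,f)$ with $(\theta,f)\in\Lambda$, then $|\lan N,Z\ran|\leq-\lan X,Z\ran$ on $\Sigma$.
\end{lemma}

\begin{proof}
Set $F=-\lan X,Z\ran$ and $G=\lan N,Z\ran$. At the point $(o,0)$ we have $F=\cos s>0$ by~\eqref{eq:osc}. Any point of $\Sigma$ can be moved there by an isometry, so $F>0$ on $\Sigma$. Since $Z$ is null, its tangential part satisfies $|Z^\top|^2=F^2+G^2$. Let $Y=Z^\top/|Z^\top|$ and $y=G/F$. The bound on the principal curvatures gives:
\[
dy(Y)=\big(\lan dN(Y),Y\ran+y\big)\frac{|Z^\top|}F\geq(y-1)\sqrt{1+y^2}.
\]
If $y>1$ at some point, then $y$ blows up in finite time along the flow of $Y$. This is impossible, because $Y$ is a unit field on a complete surface. Replacing $N$ with $-N$ gives $y\geq-1$.
\end{proof}

By~\eqref{eq:normal}, the lemma reads as follows at $o$. For $(\theta,f)\in\Lambda$, the number $s=(f-\theta)/2$ lies in $(-\pi/2,\pi/2)$ and:
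\begin{equation}\label{eq:key}
\big|\cosh D\,\sin s+\sinh D\,\sin(s+\theta-\beta)\big|\leq\cos s .
\end{equation}

\begin{lemma}\label{lem:compact}
Every solution satisfies $|\nabla W|\leq|\nabla u|$. If $u_n$ are solutions with $u_n(o)=0$ and $|\nabla u_n(o)|$ bounded, then a subsequence converges to a solution, smoothly on compact sets. Along any convergent sequence of solutions, the boundaries of the normalized dual surfaces converge in the Hausdorff sense, and the fluxes converge weakly, to those of the limit.
\end{lemma}

\begin{proof}
Left multiplication by $J$ is skew-symmetric for $\lan\cdot,\cdot\ran$. So for $Y$ tangent to $\Sigma$:
\[
dW(Y)=-\lan dN(Y),JX\ran+\lan JN,Y\ran .
\]
The tangential parts of $JX$ and $JN$ both have norm $\sqrt{W^2-1}=|\nabla u|$, and $|dN(Y)|\leq|Y|$. By~\eqref{eq:metric}, $2|Y|$ is at most the $\sigma$-norm of the projection of $Y$ to $\H^2$. This proves $|\nabla W|\leq|\nabla u|$.

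It follows that $W\leq W(o)e^\rho$, and interior estimates for~\eqref{eq:cmc} give compactness \cite[Chapters~6 and~13]{GiTr}. Along a convergent sequence, the functions $\tau$ converge locally uniformly, so the curves $\Lambda_\rho$ converge for each $\rho$. The last assertion follows, since $\Lambda_\rho\to\Lambda$ at a rate independent of the solution.
\end{proof}

We call an entire maximal surface \emph{centered} if it contains $(o,0)$ and has normal $J$ there. By~\eqref{eq:normal}, the centered surfaces are the normalized duals of the solutions with $\nabla u(o)=0$. They form a compact family by Lemma~\ref{lem:compact}.

\begin{lemma}\label{lem:center}
The image of $\Lambda$ under the map $(\theta,f)\mapsto(\Theta,\Phi)$, where:
\[
\Theta=M_{-D}(\theta-\beta)\quad\text{and}\quad\Phi=M_D(f-\beta),
\]
is the boundary of a centered surface. On the boundary of any centered surface we have $|\Phi-\Theta|\leq\pi/2$.
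\end{lemma}

\begin{proof}
The map is induced by the conjugation by $\delta_DR_{-\beta/2}$. This isometry is joined to the identity by a path of conjugations, so its lift fixes $(o,0)$. The conjugation by $R_{-\beta/2}$ sends~\eqref{eq:normal} to:
\[
(i\cosh D,-i\sinh D)=\begin{pmatrix}0&-e^D\\e^{-D}&0\end{pmatrix},
\]
and the conjugation by $\delta_D$ sends this matrix to $J$. For a centered surface, \eqref{eq:key} holds with $D=0$ and gives $|s|\leq\pi/4$.
\end{proof}

We deduce that the gradient is large at a point exactly when the flux, seen from that point, is close to a point mass.

\begin{theorem}\label{thm:gradient}
Let $u$ be a solution with flux $\mu$, let $x\in\H^2$, and write $|\nabla u(x)|=\sinh D$. Denote by $|E|$ the angle subtended at $x$ by an arc $E\subset\S^1$.
\begin{enumerate}
\item Let $E$ be the closed arc with $|E|=10e^{-D}$ centered, as seen from $x$, in the direction $-\nabla u(x)$; take $E=\S^1$ if $10e^{-D}\geq2\pi$. Then $\mu(\S^1\setminus E)\leq10e^{-D}$.
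\item Every closed arc $E$ satisfies $\max\{|E|,\mu(\S^1\setminus E)\}\geq\frac\pi2e^{-D}$.
\end{enumerate}
Thus, if $\varepsilon(x)$ is the infimum of this maximum over all closed arcs, then:
\[
\frac{\pi}{2\varepsilon(x)}\leq W(x)+|\nabla u(x)|\leq\frac{10}{\varepsilon(x)} .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:flux} we may assume $x=o$. We use the notations of Lemma~\ref{lem:center}.

For Point~1, let $(\theta,f)\in\Lambda$ with $|\theta-\beta|\leq\pi-5e^{-D}$. Then:
\[
\Big|\tan\frac\Theta2\Big|\leq e^{-D}\cot\frac{5e^{-D}}2\leq\frac25<\tan\frac\pi8 .
\]
Hence $|\Theta|<\pi/4$ and $|\Phi|<3\pi/4$. Therefore $|f-\beta|\leq2e^{-D}\tan(3\pi/8)<5e^{-D}$, and $f$ increases by at most $10e^{-D}$ over $\S^1\setminus E$.

For Point~2, let $\varepsilon$ be the maximum in question. We may assume $E\neq\S^1$. Consider the part of $\Lambda$ above the open arc $\S^1\setminus E$. Since $M_{\pm D}$ is $e^D$-Lipschitz and commutes with the translation by $2\pi$, along this part $\Phi$ increases by at most $e^D\varepsilon$ and $\Theta$ by at least $2\pi-e^D\varepsilon$. But $\Theta-\Phi$ varies by at most $\pi$. So $2\pi-2e^D\varepsilon\leq\pi$.
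\end{proof}

\subsection{The moduli space}

We give solutions the topology of smooth convergence on compact sets, and measures the weak topology. The next theorem is the counterpart in $\H^2\times\R$ of \cite[Theorem~A]{SeSmTo}.

\begin{theorem}\label{thm:moduli}
The flux is a homeomorphism from the space of solutions with $u(o)=0$ onto the space of positive measures of mass $2\pi$ on $\S^1$ that are not concentrated at one point.
\end{theorem}

\begin{proof}
These measures correspond bijectively to the curves of Theorem~\ref{thm:plateau}, taken modulo translation in $f$. So the map is a bijection by Theorem~\ref{thm:plateau}, Lemma~\ref{lem:dual} and Proposition~\ref{prop:flux}. It is continuous by Lemma~\ref{lem:compact}.

Suppose that the fluxes of $u_n$ converge to the flux $\mu$ of $u$. If $|\nabla u_n(o)|$ were unbounded, Point~1 of Theorem~\ref{thm:gradient} would force $\mu$ to be concentrated at one point. So by Lemma~\ref{lem:compact} every subsequence has a further subsequence converging to a solution with flux $\mu$. By injectivity, this solution is $u$.
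\end{proof}

\begin{remark}\label{rk:examples}
The hyperboloid has $\tau=0$ and flux $d\theta$. Its dual is the totally geodesic plane $\Pi=\{\tau=0\}$, which is centered and bounded by the diagonal $\{f=\theta\}$. The hyperbolic cosine of the distance to a geodesic is also a solution. By its symmetries, its flux consists of two atoms of mass $\pi$ at the ends of the geodesic.
\end{remark}

\section{Values at infinity}

\subsection{Radial limits}

Fix a solution $u$ with flux $\mu$, and a sequence $x_n=(\rho_n,\theta_n)$ with $\rho_n\to+\infty$. Set $t_n=e^{-\rho_n/2}$. The isometry $B_n(\theta)=M_{\rho_n}(\theta-\theta_n)$ sends $x_n$ to $o$, and the outward radial direction to the direction $0$. The solution $u_n=u\circ B_n^{-1}$ has flux $\mu_n=(B_n)_*\mu$. Write $\nabla u_n(o)=e^{i\beta_n}\sinh D_n$ with $|\beta_n|\leq\pi$, so that:
\begin{equation}\label{eq:components}
u_\rho(x_n)=\sinh D_n\cos\beta_n\quad\text{and}\quad\frac{u_\theta(x_n)}{\sinh\rho_n}=\sinh D_n\sin\beta_n .
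\end{equation}
From now on we often omit the index of $t_n$, $D_n$ and $\beta_n$. For $K>0$, consider the arcs:
\[
I_K=\Big\{\theta\in\S^1\ \Big|\ \Big|\tan\frac{\theta-\theta_n}2\Big|<Kt\Big\}\quad\text{and}\quad I_K^*=\S^1\setminus B_n(I_K).
\]
The arc $I_K$ is centered at $\theta_n$ and has half-length $2\arctan(Kt)$. The closed arc $I^*_K$ is centered at $\pi$ and has half-length $2\arctan(t/K)$. Let $E_n$ be the arc given by Point~1 of Theorem~\ref{thm:gradient} for $u_n$ at $o$; it is centered at $\beta+\pi$.

\begin{lemma}\label{lem:direction}
If $D_n\to+\infty$, then $|\beta|\leq5e^{-D}+2t$ for large $n$.
\end{lemma}

\begin{proof}
The inequality holds whenever $E_n$ meets $I_1^*$. Suppose these arcs are disjoint along a subsequence. Then $\mu(I_1)\geq\mu_n(E_n)\to2\pi$. Since the length of $I_1$ tends to $0$, the measure $\mu$ is concentrated at an accumulation point of $(\theta_n)$. This contradicts Proposition~\ref{prop:flux}.
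\end{proof}

\begin{proposition}\label{prop:blowup}
Let $m\in[0,+\infty]$ and assume that, for all real numbers $\xi<\xi'$:
\begin{equation}\label{eq:density}
\frac{\mu\big([\theta_n+\xi t_n,\ \theta_n+\xi't_n]\big)}{t_n}\longrightarrow m(\xi'-\xi).
\end{equation}
If $m$ is $0$ or $+\infty$, it is enough to assume this for $\xi=-\xi'$. Then:
\[
2t_n\,u_\rho(x_n)\longrightarrow m^{-1/2}\in[0,+\infty].
\]
If $0<m<+\infty$, we also have $u_\theta(x_n)/\sinh\rho_n\to0$.
\end{proposition}

\begin{proof}
The assumption gives $\mu(I_K)/t\to4Km$ for every $K>0$.

\medskip

\emph{Step 1: lower bound on the gradient.} Assume $m<+\infty$. Point~2 of Theorem~\ref{thm:gradient}, applied to $u_n$ and $I_K^*$, gives:
\[
\limsup\frac{e^{-D}}t\leq\frac8\pi\max\Big\{\frac1K,Km\Big\}.
\]
So $e^{-D}=O(t)$, and $\beta=O(t)$ by Lemma~\ref{lem:direction}. If $m=0$, letting $K\to+\infty$ gives $te^D\to+\infty$, and the conclusion follows from~\eqref{eq:components}.

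\medskip

\emph{Step 2: upper bound on the gradient.} Assume $m>0$, and suppose that $e^{-D}\leq Ct$ along a subsequence. By Lemma~\ref{lem:direction}, $E_n$ lies within distance $(10C+2)t$ of $\pi$. With $K=1/(5C+2)$ we get $E_n\subset I_K^*$ for large $n$. Hence:
\[
\mu(I_K)\leq\mu_n(\S^1\setminus E_n)\leq10e^{-D}\leq10Ct .
\]
If $m=+\infty$, this is impossible for every $C$. So $te^D\to0$, and the conclusion follows. If $m<+\infty$, the second inequality and Step~1 show that $te^D$ stays in a compact subset of $(0,+\infty)$.

\medskip

\emph{Step 3: blow-up.} Assume $0<m<+\infty$. Let $\Lambda$ be the boundary of a dual surface of $u$. By Lemma~\ref{lem:dual}, and Lemma~\ref{lem:center} applied to $u_n$, there are constants $c_n$ such that the image of $\Lambda$ under the map:
\[
\Theta=M_{-D}\big(B_n(\theta)-\beta\big),\qquad\Phi=M_D(f-c_n)
\]
is the boundary $\Lambda_n$ of a centered surface $\Sigma_n$. Choose $f_n$ with $(\theta_n,f_n)\in\Lambda$. At this point $\Theta=M_{-D}(-\beta)\to0$. So $|\Phi|\leq3\pi/4$ for large $n$, which gives $f_n-c_n=O(e^{-D})=O(t)$. Any subsequence thus has a further subsequence along which:
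\[
te^D\to\ell\in(0,+\infty),\qquad\frac\beta{2t}\to\beta_*\in\R,\qquad\frac{f_n-c_n}{2t}\to c_*\in\R,
\]
and along which $\Sigma_n$ converges to a centered surface $\Sigma_\infty$ and $\Lambda_n$ to its boundary $\Lambda_\infty$.

Fix $\xi\in\R$ with $1+\beta_*\xi\neq0$, and take a point $(\theta,f)\in\Lambda$ with $\theta=\theta_n+2\xi t$. By~\eqref{eq:density}, $f-f_n=2m\xi t+o(t)$. Moreover $T=\tan(B_n(\theta)/2)=t^{-2}\tan(\xi t)$ satisfies $tT\to\xi$. Therefore:
\begin{equation}\label{eq:limit}
\begin{aligned}
\tan\frac\Theta2&=e^{-D}\,\frac{T-\tan(\beta/2)}{1+T\tan(\beta/2)}\longrightarrow\frac{\xi}{\ell(1+\beta_*\xi)},\\
\tan\frac\Phi2&=e^D\tan\frac{f-c_n}2\longrightarrow\ell(c_*+m\xi).
\end{aligned}
\end{equation}
Both limits are orientation preserving M\"obius functions of $\xi$. As $\Lambda_\infty$ is closed, it contains, modulo $2\pi$ in each variable, the graph of an orientation preserving M\"obius transformation of $\S^1$. Since $|\Phi-\Theta|\leq\pi/2$ on $\Lambda_\infty$, it contains the graph of a continuous lift $A\in\Mm$ of this transformation. Being a monotone curve, $\Lambda_\infty$ is equal to the graph of $A$.

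The image of the plane $\Pi$ under $(A,\id)$ is a totally geodesic entire surface with boundary $\Lambda_\infty$. By the uniqueness in Theorem~\ref{thm:plateau}, it is $\Sigma_\infty$. But $\Sigma_\infty$ is centered, hence tangent to $\Pi$ at $(o,0)$. So $\Sigma_\infty=\Pi$ and $A=\id$. The two limits in~\eqref{eq:limit} are then equal for all $\xi$, which means:
\[
c_*=0,\qquad\beta_*=0\qquad\text{and}\qquad\ell^2m=1 .
\]
These values do not depend on the subsequence. Thus $te^D\to m^{-1/2}$ and $\beta=o(t)$, and we conclude by~\eqref{eq:components}.
\end{proof}

We obtain an analogue of Fatou's theorem for positive harmonic functions.

\begin{theorem}\label{thm:fatou}
Let $u$ be a solution, and let $\mu=m\,d\theta+\nu$ be the Lebesgue decomposition of its flux, with $\nu$ singular. Then:
\[
\lim_{\rho\to+\infty}\frac{u(\rho,\theta)}{u_0(\rho)}=
\begin{cases}
m(\theta)^{-1/2}&\text{for Lebesgue-almost every }\theta,\\
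0&\text{for $\nu$-almost every }\theta .
\end{cases}
\]
\end{theorem}

\begin{proof}
Take $\theta_n=\theta$ and any sequence $\rho_n\to+\infty$. By the differentiation theorems for measures \cite[Theorems~7.14 and~7.15]{Ru}, condition~\eqref{eq:density} holds with $m=m(\theta)$ for Lebesgue-almost every $\theta$. It holds with $m=+\infty$ and $\xi=-\xi'$ for $\nu$-almost every $\theta$. Since $u_0'(\rho)=\sinh(\rho/2)\sim e^{\rho/2}/2$, Proposition~\ref{prop:blowup} gives the stated limits for $u_\rho/u_0'$. Integrating in $\rho$ gives them for $u/u_0$.
\end{proof}

\subsection{The Dirichlet problem at infinity}

\begin{theorem}\label{thm:measurable}
Every solution has a value at infinity almost everywhere. Let $\gamma:\S^1\to[-\infty,+\infty]$ be measurable, and consider the solutions whose value at infinity is $\gamma$ almost everywhere, up to additive constants.
\begin{enumerate}
\item If $|e^{-\gamma}|_{L^2}>1$, there is none.
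\item If $|e^{-\gamma}|_{L^2}=1$, there is exactly one.
\item If $|e^{-\gamma}|_{L^2}<1$, there are infinitely many. They correspond bijectively to the positive singular measures $\nu$ of mass $2\pi(1-|e^{-\gamma}|^2_{L^2})$ such that $e^{-2\gamma}d\theta+\nu$ is not concentrated at one point.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:fatou}, the value at infinity exists almost everywhere. It equals $\gamma$ almost everywhere if and only if the absolutely continuous part of the flux is $e^{-2\gamma}d\theta$, whose mass is $2\pi|e^{-\gamma}|^2_{L^2}$. The three cases now follow from Theorem~\ref{thm:moduli}.
\end{proof}

\begin{theorem}\label{thm:continuous}
Let $\gamma:\S^1\to\R$ be continuous. There is a solution $u$ with value at infinity $\gamma$ in every direction if and only if $|e^{-\gamma}|_{L^2}=1$. This solution is unique up to an additive constant. As $\rho\to+\infty$, we have uniformly in $\theta$:
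\begin{equation}\label{eq:uniform}
\frac u{u_0}\to e^\gamma,\qquad2e^{-\rho/2}u_\rho\to e^\gamma\qquad\text{and}\qquad\frac{u_\theta}{\sinh\rho}\to0 .
\end{equation}
\end{theorem}

\begin{proof}
If $u$ has value $\gamma$ in every direction, then $u/u_0$ tends to $0$ along no ray. By Theorem~\ref{thm:fatou}, the flux has no singular part and equals $e^{-2\gamma}d\theta$. This proves the condition on the norm, and uniqueness follows from Theorem~\ref{thm:moduli}.

Conversely, assume $|e^{-\gamma}|_{L^2}=1$, and let $u$ be a solution with flux $e^{-2\gamma}d\theta$. If $\rho_n\to+\infty$ and $\theta_n\to\theta$, then~\eqref{eq:density} holds with $m=e^{-2\gamma(\theta)}$. By Proposition~\ref{prop:blowup} and the compactness of $\S^1$, the last two limits in~\eqref{eq:uniform} hold uniformly. The first one follows by integration along rays.
\end{proof}

It remains to show that smooth data give graphs of the kind considered in \cite{CaHa}. We use that the equation stays elliptic at infinity after compactification, as observed in \cite[Theorem~2.5]{CaHa}.

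\begin{theorem}\label{thm:regular}
Let $k\geq2$ and $\gamma\in\Cc^{k,\alpha}(\S^1)$ with $|e^{-\gamma}|_{L^2}=1$. Let $u$ be the solution of Theorem~\ref{thm:continuous}. Then $u/u_0\in\Cc^{k,\alpha}(\ov\D)$ in the coordinate $re^{i\theta}$, where $r=\tanh(\rho/4)$.
\end{theorem}

\begin{proof}
Set $t=e^{-\rho/2}=(1-r)/(1+r)$ and $v=tu$, so that $u/u_0=v/(1+t^2)$. It is enough to prove that $v$ is of class $\Cc^{k,\alpha}$ on an annulus $\ov\Omega=\{0\leq t\leq t_0\}$. Let $\kappa=1/(1-t^4)$ and:
\[
P=2tu_\rho=v-tv_t,\qquad q=\frac{u_\theta}{\sinh\rho}=2\kappa tv_\theta .
\]
By~\eqref{eq:uniform}, the functions $v$, $P$ and $q$ extend continuously to $\{t=0\}$, with values $e^\gamma$, $e^\gamma$ and $0$. Choose $t_0<1$ so that $P>0$ on $\ov\Omega$. In Appendix~\ref{sec:equation} we check that~\eqref{eq:cmc} becomes:
\begin{equation}\label{eq:compactified}
(1+q^2)v_{tt}+4\kappa Pq\,v_{t\theta}+4\kappa^2(P^2+4t^2)v_{\theta\theta}=\Psi(t,P,q),
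\end{equation}
where $\Psi$ is smooth on $\{0\leq t<1,\ P>0\}$. The coefficient matrix has determinant $4\kappa^2\big(P^2+4t^2(1+q^2)\big)>0$.

Regard~\eqref{eq:compactified} as a linear equation for $v$. It is uniformly elliptic, its coefficients and right-hand side are continuous on $\ov\Omega$, and the boundary values of $v$ are of class $\Cc^{k,\alpha}$. By \cite[Theorem~9.15]{GiTr}, for each finite $p\geq2$ this Dirichlet problem has a solution in $W^{2,p}(\Omega)$. That solution equals $v$ by the maximum principle \cite[Theorem~9.5]{GiTr}. Hence $v\in\Cc^{1,\alpha}(\ov\Omega)$.

If $v\in\Cc^{j,\alpha}(\ov\Omega)$ with $1\leq j<k$, then $P$ and $q$ are in $\Cc^{j-1,\alpha}(\ov\Omega)$. Schauder theory \cite[Theorems~6.14 and~6.19]{GiTr} then gives $v\in\Cc^{j+1,\alpha}(\ov\Omega)$. We conclude by induction.
\end{proof}

The family $\Gg$ studied in \cite{CaHa} consists of the positive solutions with $\log(u/u_0)\in\Cc^{2,\alpha}(\ov\D)$. It is described there locally, near each of its elements. We can now describe all of it.

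\begin{corollary}
The map $u\mapsto(\gamma,\min u)$ is a bijection from $\Gg$ onto:
\[
\big\{\gamma\in\Cc^{2,\alpha}(\S^1)\ \big|\ |e^{-\gamma}|_{L^2}=1\big\}\times(0,+\infty).
\]
\end{corollary}

\begin{proof}
The map is well defined and injective by Theorem~\ref{thm:continuous}. Given $\gamma$, the corresponding solution tends to $+\infty$, so we can add a constant to give it any positive minimum. It then belongs to $\Gg$ by Theorem~\ref{thm:regular}.
\end{proof}

\section{Graphs with a proper height function}

Properness of the height depends only on the atoms of the flux.

\begin{lemma}\label{lem:atom}
Suppose the flux of $u$ has an atom of mass $m$ at $\theta\in\S^1$. Then at every point of $\H^2$, the derivative of $u$ along the unit vector pointing towards $\theta$ is at most $\cot(m/2)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:flux} we may work at $o$, where this derivative is $p=\sinh D\cos(\theta-\beta)$. Dividing~\eqref{eq:key} by $\cos s$ gives:
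\[
\big|(W+p)\tan s+\sinh D\sin(\theta-\beta)\big|\leq1 .
\]
Along the vertical segment of $\Lambda$ above $\theta$, the variable $s$ covers an interval of length $m/2$ in $(-\pi/2,\pi/2)$. So $\tan s$ increases by at least $2\tan(m/4)$, and:
\[
\sqrt{1+p^2}+p\leq W+p\leq\cot\frac m4 .
\]
Hence $p\leq\frac12\big(\cot\frac m4-\tan\frac m4\big)=\cot\frac m2$.
\end{proof}

\begin{theorem}\label{thm:proper}
Let $u$ be a solution. Let $m_0\in[0,2\pi)$ be the largest mass of an atom of its flux, with $m_0=0$ if there is no atom. Then, with $\cot0=+\infty$:
\[
\lim_{\rho\to+\infty}\ \min_\theta\frac{u(\rho,\theta)}\rho=\cot\frac{m_0}2 .
\]
The function $u$ is proper if and only if $m_0<\pi$, and in that case it tends to $+\infty$.
\end{theorem}

\begin{proof}
We first show that $\liminf u_\rho(x_n)\geq\cot(m_0/2)$ along every divergent sequence $(x_n)$. We use the notations of Lemma~\ref{lem:direction} and pass freely to subsequences. If $D_n\to+\infty$, that lemma and~\eqref{eq:components} give $u_\rho(x_n)\to+\infty$.

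Otherwise, by Lemma~\ref{lem:compact}, $u_n-u_n(o)$ converges to a solution $u_\infty$ and $\mu_n$ converges to its flux $\mu_\infty$. We may assume $\theta_n\to\theta$. The preimage under $B_n$ of the complement of a fixed neighborhood of $\pi$ shrinks to $\theta$. Hence:
\[
\mu_\infty(\{\pi\})\geq2\pi-\mu(\{\theta\})\geq2\pi-m_0 .
\]
This forces $m_0>0$, since $\mu_\infty$ is not concentrated at one point. By Lemma~\ref{lem:atom}, the derivative of $u_\infty$ at $o$ in the direction $\pi$ is at most $\cot(\pi-m_0/2)=-\cot(m_0/2)$. This derivative is $-\lim u_\rho(x_n)$, so the claim holds.

Integrating along rays, we get $\liminf\min_\theta u/\rho\geq\cot(m_0/2)$. If $m_0>0$, Lemma~\ref{lem:atom} gives $u\leq u(o)+\rho\cot(m_0/2)$ along the ray ending at a heaviest atom. This proves the formula, and shows that $u\to+\infty$ when $m_0<\pi$.

If $m_0\geq\pi$, then $u$ is bounded above along that ray. It is unbounded above on $\H^2$, by Theorem~\ref{thm:fatou}. As the complement of a disk is connected, some level set of $u$ is then noncompact, and $u$ is not proper.
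\end{proof}

\begin{remark}
The second example of Remark~\ref{rk:examples} has $m_0=\pi$: it is bounded below but not proper. By the reflection argument in the introduction of \cite{CaHa}, a connected complete embedded CMC-$1/2$ surface in $\H^2\times\R_+$ with proper height function is an entire graph. Theorems~\ref{thm:moduli} and~\ref{thm:proper} therefore classify these surfaces.
\end{remark}

\appendix

\section{The equation near infinity}\label{sec:equation}

We derive~\eqref{eq:compactified}. In the orthonormal frame $(\partial_\rho,\partial_\theta/\sinh\rho)$, let $(p,q)$ be the gradient of $u$ and $(H_{ij})$ its Hessian. Equation~\eqref{eq:cmc} reads:
\begin{equation}\label{eq:nondiv}
(1+q^2)H_{11}-2pqH_{12}+(1+p^2)H_{22}=W^3 .
\end{equation}
With $t=e^{-\rho/2}$ and $\kappa=1/(1-t^4)$, we have:
\[
\partial_\rho=-\frac t2\partial_t,\qquad\frac1{\sinh\rho}=2\kappa t^2,\qquad\coth\rho=1+2\kappa t^4 .
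\]
For $u=v/t$ and $P=v-tv_t$, this gives $p=P/(2t)$, $q=2\kappa tv_\theta$ and:
\begin{align*}
H_{11}&=\partial_\rho p=\frac t4v_{tt}+\frac p2,\\
H_{12}&=\partial_\rho q=-\kappa t^2v_{t\theta}-\frac q2(1+4\kappa t^4),\\
H_{22}&=\frac{u_{\theta\theta}}{\sinh^2\rho}+p\coth\rho=4\kappa^2t^3v_{\theta\theta}+(1+2\kappa t^4)p .
\end{align*}
In the left-hand side of~\eqref{eq:nondiv}, the terms containing second derivatives of $v$ add up to $t/4$ times the left-hand side of~\eqref{eq:compactified}. The other terms add up to:
\[
p^3+\frac32p(1+q^2)+\frac{\kappa t}4P^3+\kappa t^3P(1+2q^2).
\]
Write $(1+y)^{3/2}=1+\frac32y+y^2g(y)$, where $g$ is smooth on $(-1,+\infty)$. For $P>0$, take $y=(1+q^2)/p^2=4t^2(1+q^2)/P^2$. Then:
\[
W^3=p^3(1+y)^{3/2}=p^3+\frac32p(1+q^2)+\frac{2t(1+q^2)^2}P\,g(y).
\]
The singular terms cancel. Dividing by $t/4$, we obtain~\eqref{eq:compactified} with:
\[
\Psi(t,P,q)=\frac{8(1+q^2)^2}P\,g\Big(\frac{4t^2(1+q^2)}{P^2}\Big)-\kappa P^3-4\kappa t^2P(1+2q^2).
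\]

\end{document}
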